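# Diagonalisation of the multiplicative Hilbert matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalise the multiplicative Hilbert matrix and the one-parameter family introduced by Perfekt and Pushnitski. The generalised eigenvectors and the spectral measure are expressed through explicit, geometrically convergent series. The critical parameter of the family is the unique root of an explicit equation, and it lies in $(0.527,0.529]$. We also extend the absolute continuity theorem to weighted Cauchy operators under a condition that is sharp in the $L^p$ scale.

## 1. Introduction

For $a\ge0$ put
$$M_a=\Big\{\frac1{\sqrt{mn}\,(a+\log mn)}\Big\}_{m,n\ge n_0},\qquad x_n=\log n+\frac a2,$$
where $n_0=1$ if $a>0$ and $n_0=2$ if $a=0$. Thus $M_0$ is the multiplicative Hilbert matrix.

### Known results

Brevig, Perfekt, Seip, Siskakis and Vukotić [1] proved that $M_0$ has spectrum $[0,\pi]$ and no eigenvalues. The best previous description I know of is the following.

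**Theorem PP** (Perfekt–Pushnitski [2]). *For $a\ge0$, the absolutely continuous spectrum of $M_a$ is $[0,\pi]$ with multiplicity one, and there is no singular continuous spectrum. There is $a_*\in[1/\pi,2]$ such that $M_a$ has no eigenvalues if $a=0$ or $a\ge a_*$, and exactly one eigenvalue $\lambda(a)$ if $0<a<a_*$. This eigenvalue is simple, lies in $(\pi,\pi+1/a]$, and tends to $\pi$ as $a\uparrow a_*$.*

That paper leaves open the explicit diagonalisation of $M_a$ and the computation of $a_*$ and $\lambda(a)$. Upper bounds for $a_*$ are also implicit in B. Yang's Mulholland-type inequalities; I recall the values $7/6$ and $3/4$, but have not rechecked them.

Later work determines the spectral type of related matrices [3, 4]. For general classes of positive Hankel operators, Pushnitski and Treil [5] obtain a cyclic vector from a Lyapunov equation. Pushnitski [6, Theorem 6.2] gives an eigenfunction expansion with respect to the spectral measure of such a vector. To my knowledge, this measure has not been determined for $M_a$.

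For perturbations of the Carleman operator and related models, singular continuous spectrum is excluded in [7, 8] under logarithmic decay conditions. Embedded eigenvalues are excluded in [2, Theorem 2.4] under hypotheses that include $h(t)-1/t\in C^2([0,\infty))$, where $h$ is the Hankel kernel.

### New results

For a finite set $I$ of indices put
$$W(I)=\prod_{n\in I}\frac1{2nx_n}\prod_{\substack{m,n\in I\\ m<n}}\Big(\frac{x_n-x_m}{x_n+x_m}\Big)^2 .$$
For $\operatorname{Re}\lambda>0$ and $x\ge0$ define
$$F_\lambda(x)=\lim_{N\to\infty}\frac{\sum_{I\subset\{n_0,\dots,N\}}\lambda^{-|I|}W(I)\prod_{n\in I}\frac{x_n-x}{x_n+x}}{\sum_{I\subset\{n_0,\dots,N\}}\lambda^{-|I|}W(I)}.\tag{1}$$
For $0<\operatorname{Re}s<1$ put $\lambda_s=\pi/\sin\pi s$, so that $\operatorname{Re}\lambda_s>0$. Define
$$\gamma_s[f]=\lim_{N\to\infty}\Big(\int_0^{x_N}y^{s-1}f(y)\,dy-\sum_{n=n_0}^N\frac{x_n^{s-1}f(x_n)}n\Big),\qquad J(s)=J_a(s)=\gamma_s[F_{\lambda_s}].\tag{2}$$
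Finally, let $\beta=\pi$ if $a=0$ and $\beta=\pi+1/a$ otherwise, and put
$$p_i(x)=\sum_{m_0,\dots,m_i\ge n_0}\frac{x}{m_0\cdots m_i\,(x+x_{m_0})(x_{m_0}+x_{m_1})\cdots(x_{m_{i-1}}+x_{m_i})\,x_{m_i}},$$
$$q_j=\sum_{i=0}^j\binom ji(-1)^i\beta^{j-i}p_i .$$

**Theorem 1.** *Let $a\ge0$.*

*(i) The limits (1) and (2) exist and are given by the geometrically convergent series*
$$F_\lambda=1-\sum_{j\ge0}\frac{q_j}{(\lambda+\beta)^{j+1}},\qquad J(s)=\gamma_s[1]-\sum_{j\ge0}\frac{\gamma_s[q_j]}{(\lambda_s+\beta)^{j+1}}.$$

*(ii) The function $J$ is analytic. On $\operatorname{Re}s=\frac12$ it has no zeros, except possibly a simple zero at $\frac12$.*

*(iii) For every $\lambda>0$, the sequence $\psi_\lambda(n)=n^{-1/2}F_\lambda(x_n)$ satisfies $M_a\psi_\lambda=\lambda\psi_\lambda$, each row converging absolutely.*

*(iv) The map $\xi\mapsto\sum_n\xi_n\psi_\lambda(n)$ extends from finite sequences to a unitary operator $\ell^2\to L^2(\sigma)$ which transforms $M_a$ into multiplication by $\lambda$. Here*
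$$d\sigma=\frac{\sqrt{\pi^2-\lambda^2}}{2\pi\lambda\,|J(\frac12+ik)|^2}\,\mathbf 1_{(0,\pi)}\,d\lambda+\sum_{\substack{0<s<1/2\\ J(s)=0}}\frac{\pi^2\cot^2\pi s}{J'(s)J(1-s)}\,\delta_{\lambda_s},\qquad \lambda=\frac{\pi}{\cosh\pi k}.\tag{3}$$

In particular, the spectral density is real-analytic and strictly positive on $(0,\pi)$. For $M_0$ the sum in (3) is empty.

**Theorem 2.** *The number $a_*$ is the only $a\ge0$ with $J_a(\frac12)=0$, and*
$$0.527<a_*\le0.529 .$$
*For $0<a<a_*$ we have $\lambda(a)=\pi/\sin\pi s(a)$, where $s(a)$ is the only zero of $J_a$ in $(0,\frac12)$. The function $s$ is real-analytic on $(0,a_*]$, with $s(a_*)=\frac12$ and $s'>0$. Hence $\lambda(a)$ is strictly decreasing, and*
$$\lambda(a)-\pi\sim\tfrac12\pi^3s'(a_*)^2(a_*-a)^2\qquad(a\uparrow a_*).$$

By (3), the density near $\pi$ is therefore of order $(\pi-\lambda)^{1/2}$ if $a\ne a_*$, and of order $(\pi-\lambda)^{-1/2}$ if $a=a_*$.

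Now let $\mu$ be a locally finite positive measure on $(0,\infty)$ whose support is bounded away from $0$. Put
$$r(x)=\mu([0,x])-x,\qquad (Af)(x)=\int\frac{f(y)}{x+y}\,d\mu(y)\quad\text{in }L^2(\mu).$$

**Theorem 3.** *(i) If $\int_1^\infty|r(x)|x^{-2}dx<\infty$, then the spectrum of $A$ in $(0,\pi)$ is purely absolutely continuous and simple, with a continuous, strictly positive density.*

*(ii) Every $\lambda\in(0,\pi)$ is an eigenvalue of $A$ for some $\mu$ with $r(x)=O(x\log\log x/\log x)$. Thus the condition $r(x)/x\in L^1((1,\infty),dx/x)$ in (i) cannot be replaced by the $L^p$ condition for any $p>1$.*

For example, by Mertens' theorem, (i) covers the matrix $\sqrt{\log p\log q}/(\sqrt{pq}\log pq)$ indexed by the primes.

Our formulas are convergent series, not closed forms in classical special functions. The classical Hilbert matrix can be diagonalised in closed form because it commutes with a Jacobi matrix (see [9]). That route is unavailable here.

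**Proposition 4.** *Every band matrix, bounded or not, that commutes entrywise with $M_a$ is a multiple of the identity.*

The Lyapunov equation below is taken from [5], and the shift of Mellin contours from [1, 2]. Formula (3) is modelled on the Jost-function formula for Schrödinger operators, and Theorem 3(ii) on the Wigner–von Neumann example.

## 2. Cauchy operators

In this section we assume only that $r(x)=o(x)$. Then $\mu([0,x])\le Cx$, so $\int\varphi\,d\mu\le C\int_0^\infty\varphi\,dx$ for decreasing $\varphi\ge0$. Schur's test with $x^{-1/2}$ shows that $A$ is bounded. Since
$$\langle Af,f\rangle=\int_0^\infty\Big|\int e^{-tx}f(x)\,d\mu(x)\Big|^2dt,$$
we have $A\ge0$ and $\ker A=\{0\}$.

Let $e_x(y)=1/(x+y)$ and $w=e_0$, so that $\|e_x\|^2\le C/(1+x)$. For $\operatorname{Re}\lambda>0$ define
$$F_\lambda(x)=1-x\langle(\lambda+A)^{-1}w,e_x\rangle.\tag{4}$$
Section 3 shows that this agrees with (1). By Cauchy–Schwarz, locally uniformly in $\lambda$,
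$$|F_\lambda(x)-1|+x|F_\lambda'(x)|\le C\min(x,\sqrt x).\tag{5}$$
The function $u=(\lambda+A)^{-1}w$ satisfies $\lambda u(y)=F_\lambda(y)/y$. Hence
$$F_\lambda(x)=1-\frac1\lambda\int\frac{xF_\lambda(y)}{y(x+y)}\,d\mu(y).\tag{6}$$
If $F_\lambda(x)=O(x^{-\delta})$ for some $\delta>0$, letting $x\to\infty$ gives $\int y^{-1}F_\lambda\,d\mu=\lambda$. In that case (6) becomes
$$\lambda F_\lambda(x)=\int\frac{F_\lambda(y)}{x+y}\,d\mu(y),\qquad x\ge0.\tag{7}$$
As $F_\lambda(0)=1$, such an $F_\lambda$ is not zero $\mu$-almost everywhere.

Let $\rho$ be the spectral measure of $A$ for the vector $w$, and put $d\sigma=\lambda^{-2}d\rho$. The next lemma is a version of results in [5, 6], and I claim no novelty for it.

**Lemma 5.** *The map $(Vf)(\lambda)=\int fF_\lambda\,d\mu$ extends from compactly supported $f$ to a unitary operator $L^2(\mu)\to L^2(\sigma)$ which transforms $A$ into multiplication by $\lambda$. Moreover $(Ve_x)(\lambda)=\lambda F_\lambda(x)$.*

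*Proof.* Let $Y$ be multiplication by $1/y$. Then $AY+YA=\langle\cdot,w\rangle w$. Differentiate $e^{-tA}Ye^{-tA}$ in $t$, and use that $e^{-tA}\to0$ strongly. This gives
$$Yg=\lim_{T\to\infty}\int_0^T\langle g,e^{-tA}w\rangle e^{-tA}w\,dt.$$
Since $Y$ has dense range, $w$ is cyclic. So $V:\varphi(A)w\mapsto\lambda\varphi(\lambda)$ is unitary onto $L^2(\sigma)$, and
$$(VYg)(\lambda)=\lambda\langle g,(\lambda+A)^{-1}w\rangle=\int (Yg)F_\lambda\,d\mu.$$
The last assertion follows from $e_x=w-xYe_x$. ∎

The next lemma is what identifies $\sigma$. On $(0,\pi)$ we write $\lambda=\pi/\cosh\pi k$ with $k>0$.

**Lemma 6.** *As $R\to\infty$, the finite measures $RF_\lambda(R)^2\,d\rho(\lambda)$ converge weakly to the measure $\pi^{-1}\lambda^2dk$ on $(0,\pi)$.*

*Suppose in addition that $\sqrt x\,F_\lambda(x)=2\operatorname{Re}(\hat c(k)x^{-ik})+o(1)$ as $x\to\infty$, locally uniformly in $k>0$, with $\hat c$ continuous. Then*
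$$2\pi|\hat c(k)|^2\,d\sigma=dk\quad\text{on }(0,\pi).\tag{8}$$

*Proof.* By Lemma 5, the $j$th moment of the measure is $R\langle A^je_R,e_R\rangle$. Put $h_R(t)=R^{-1}\int e^{-tx/R}d\mu(x)$. Writing each Cauchy kernel as a Laplace integral, the moment equals
$$\int_{(0,\infty)^{j+2}}e^{-t_0}h_R(t_0+t_1)\cdots h_R(t_j+t_{j+1})e^{-t_{j+1}}\,dt.$$
We have $h_R(t)\le C/t$ and $h_R(t)\to1/t$. By dominated convergence the moment tends to $\langle\mathcal C^{j+1}e^{-t},e^{-t}\rangle$, where $\mathcal C$ is the Carleman operator, with kernel $1/(t+t')$ on $L^2(0,\infty)$.

The Mellin transform turns $\mathcal C$ into multiplication by $\pi/\cosh\pi k$, and $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$. So the limit is $\pi^{-1}\int_0^\infty\lambda^{j+2}dk$. All the measures live on one compact interval, so they converge weakly.

For (8), test against a function in $C_c(0,\pi)$ and average over $0\le\log R\le T$. As $T\to\infty$, the average of $RF_\lambda(R)^2$ tends locally uniformly to $2|\hat c(k)|^2$. ∎

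**Lemma 7.** *Let $0<\operatorname{Re}s<1$ and $F=F_{\lambda_s}$. For $-1<\operatorname{Re}z<-\frac12$ put*
$$E(z)=\int y^{z-1}F\,d\mu-\int_0^\infty y^{z-1}(F-1)\,dy,\qquad K(z)=\frac{\sin\pi s}{\sin\pi z-\sin\pi s}.$$
*Then*
$$F(x)=1+\frac1{2\pi i}\int_{\operatorname{Re}z=-3/4}K(z)E(z)x^{-z}\,dz.\tag{9}$$

*Proof.* Let $\Phi(z)=\int_0^\infty x^{z-1}(F-1)\,dx$. All integrals converge absolutely by (5). From (6) and the identity $\int_0^\infty x^z(x+y)^{-1}dx=-\pi y^z/\sin\pi z$ we get
$$\Phi=\frac{\sin\pi s}{\sin\pi z}(\Phi+E).$$
Thus $\Phi=KE$, and (9) is Mellin inversion. ∎

The function $K$ decays exponentially in vertical strips, and $K(0)=-1$. Its only poles in $-\frac34\le\operatorname{Re}z\le2$ are $z=s$ and $z=1-s$. For $s\neq\frac12$ the residue at each is $\pi^{-1}\tan\pi z$.

## 3. Proof of Theorem 1

Take $\mu=\sum_{n\ge n_0}n^{-1}\delta_{x_n}$, so that $r$ is bounded. The unitary map $f\mapsto(n^{-1/2}f(x_n))_n$ identifies $A$ with $M_a$. We take (4) as the definition of $F_\lambda$.

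**Step 1: the explicit formulas.** Let $M^N,w^N,e_x^N$ be the truncations to $n\le N$. Strong convergence and the formula for rank-one perturbations of a determinant give
$$F_\lambda(x)=\lim_{N\to\infty}\frac{\det(\lambda+M^N-x\,w^N(e_x^N)^{\mathsf T})}{\det(\lambda+M^N)}.$$
The $(m,n)$ entry of $M^N-x\,w^N(e_x^N)^{\mathsf T}$ is
$$\frac{x_m-x}{x_m}\,(M_a)_{mn}\,\frac{x_n}{x_n+x}.$$
By Cauchy's determinant formula, the principal minor of $M_a$ on $I$ is $W(I)$. Expanding both determinants in principal minors gives (1).

Since $0\le A\le\beta$, we have $(\lambda+A)^{-1}=\sum_j(\beta-A)^j(\lambda+\beta)^{-j-1}$. Also $p_i(x)=x\langle A^iw,e_x\rangle$, so $q_j(x)=x\langle(\beta-A)^jw,e_x\rangle$ and $|q_j|+x|q_j'|\le C\beta^j\sqrt x$. This proves the series for $F_\lambda$.

Suppose that $|f|+y|f'|\le B\sqrt{1+y}$ and $|\operatorname{Re}z|\le3$. Since $x_{n+1}-x_n=1/n+O(n^{-2})$,
$$\Big|\int_{x_n}^{x_{n+1}}y^{z-1}f\,dy-\frac{x_n^{z-1}f(x_n)}n\Big|\le CB(1+|z|)\frac{(1+x_n)^3}{n^2}.\tag{10}$$
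Hence (2) exists, $J$ is analytic, and $\gamma_s[q_j]=O(\beta^j)$. This proves (i).

**Step 2: asymptotics.** In Lemma 7 we can write
$$E(z)=-\frac1z-\int_0^1y^{z-1}(F-1)\,dy+\lim_{N\to\infty}\Big(\sum_{n=n_0}^N\frac{x_n^{z-1}F(x_n)}n-\int_1^{x_N}y^{z-1}F\,dy\Big).$$
By (5) and (10), $E$ continues to $-1<\operatorname{Re}z<3$, with at most linear growth in closed substrips. Its only pole is at $0$, with residue $-1$. Moreover $E(s)=-J(s)$ and $E(1-s)=-J(1-s)$.

Move the contour in (9) to $\operatorname{Re}z=2$. The residue at $0$ cancels the constant $1$. For $s\ne\frac12$ we obtain
$$F_{\lambda_s}(x)=c(s)x^{-s}+c(1-s)x^{s-1}+O(x^{-2}),\qquad c(s)=\frac{\tan\pi s}{\pi}J(s).\tag{11}$$
The error is locally uniform in the whole strip $0<\operatorname{Re}s<1$. Letting $s\to\frac12$ gives
$$F_\pi(x)=\frac2{\pi^2\sqrt x}\big(J(\tfrac12)\log x-J'(\tfrac12)\big)+O(x^{-2}).\tag{12}$$
Thus (7) holds for every $\lambda>0$, which is (iii).

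**Step 3: the measure on $[0,\pi]$.** By (11), formula (8) holds with $\hat c(k)=c(\frac12+ik)$. In particular $J\not\equiv0$, and
$$\int_0^\infty\frac{\lambda^2\tanh^2\pi k}{|J(\frac12+ik)|^2}\,dk\le\frac2\pi\|w\|^2<\infty.$$
Since $J$ is analytic and $J(\bar s)=\overline{J(s)}$, this proves (ii). We may therefore divide (8) by $|\hat c|^2$. Using $|d\lambda/dk|=\pi\lambda\tanh\pi k$, we get (3) on $(0,\pi)$.

There is no mass at $0$, because $\ker A=\{0\}$. By (12) and (ii), $\liminf_R RF_\pi(R)^2>0$. The limit measure in Lemma 6 has no atom at $\pi$, so $\sigma(\{\pi\})=0$.

**Step 4: the measure on $(\pi,\infty)$.** Write $\lambda=\lambda_s$ with $0<s<\frac12$. If $J(s)\ne0$, then $RF_\lambda(R)^2\to\infty$ by (11). By Lemma 6 and Fatou's lemma, such $\lambda$ form a $\sigma$-null set.

Suppose that $J(s)=0$. Then $F=F_{\lambda_s}=O(x^{s-1})$ is an eigenfunction in $L^2(\mu)$. Since $\langle F,w\rangle=\lambda_s$ and the spectrum is simple, $\sigma(\{\lambda_s\})=\|F\|^{-2}$.

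For $s<t<\frac12$, equation (7) and Fubini's theorem give $\int FF_{\lambda_t}\,d\mu=0$. The double integral converges absolutely because $\int x^{s-1-t}d\mu<\infty$. Hence
$$0=\int F\,\big(F_{\lambda_t}-c(t)x^{-t}\big)\,d\mu+c(t)\int Fx^{-t}\,d\mu.$$
Let $t\downarrow s$ and use (11). The first integral tends to $\|F\|^2$ by dominated convergence. The second integral is $c(1-s)/(t-s)+O(1)$. Therefore
$$\|F\|^2=-c'(s)c(1-s)=\pi^{-2}\tan^2(\pi s)\,J'(s)J(1-s).\tag{13}$$
Together with Lemma 5, this proves (iv). ∎

## 4. Proof of Theorem 2

Put $b=a/2$. We work with sequences, using the norm $(\sum|G_n|^2/n)^{1/2}$, and write
$$(A_bG)_n=\sum_{m\ge1}\frac{G_m}{m(x_m+x_n)},\qquad x_n=\log n+b.$$
Let $A_b'$ be the same operator restricted to indices $m,n\ge2$. It is defined for $b>-\log2$. The entries of both operators decrease strictly in $b$.

For $b>-\log\frac32$, convexity of the summand in $m$ gives
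$$\sum_{m\ge2}\frac1{m\sqrt{x_m}(x+x_m)}\le\int_{b+\log(3/2)}^\infty\frac{dy}{\sqrt y(x+y)}\le\frac\pi{\sqrt x}.$$
By Schur's test, $\|A'_{-1/3}\|\le\pi$.

The next lemma is a standard ground-state argument.

**Lemma 8.** *Let $B$ be $A_b$ or $A_b'$, and let $0\le G_n=O(x_n^{-1/2})$. Suppose the series $\sum_n n^{-1}G_n(BG-\pi G)_n$ has non-negative terms or converges absolutely, and that its sum lies in $(0,\infty]$. Then $\|B\|>\pi$.*

*Proof.* With $\chi_n=x_n^{-\varepsilon}$ we have
$$\langle(B-\pi)\chi G,\chi G\rangle=\sum_n\frac{\chi_n^2G_n(BG-\pi G)_n}n-\sum_{m<n}\frac{G_mG_n(\chi_m-\chi_n)^2}{mn(x_m+x_n)}.$$
For $m<n$ we have $(\chi_m-\chi_n)^2\le C\varepsilon^2x_m^{-2\varepsilon}(x_n/x_m)^{1/4}$. So the last sum is at most $C\varepsilon^2\sum_m m^{-1}x_m^{-1-2\varepsilon}=O(\varepsilon)$. The first sum has positive lower limit as $\varepsilon\downarrow0$. ∎

### The equation for $a_*$

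Suppose $J_a(\frac12)=0$. By (12) and (7), the sequence $f_n=F_\pi(x_n)$ is a non-zero real solution of $Af=\pi f$ with $f_n=O(x_n^{-1/2})$. If $a>0$, change its sign if necessary so that $f_1\ge0$.

The negative part $G$ of $f$ is supported on $n\ge2$ and satisfies $A_b'G\ge\pi G$. If $G\ne0$, then $A'_{-1/3}G>\pi G$, contradicting Lemma 8. Hence $f\ge0$.

If $a=0$, the same argument applies to $-f$, which is impossible. So $a>0$, and the equation $Af=\pi f$ shows that all $f_n>0$. Schur's test gives $\|M_a\|\le\pi$, and Lemma 8 gives $\|M_{a'}\|>\pi$ for $0<a'<a$. Thus $a=a_*$.

The function $J_a(s)$ is jointly analytic for $a>0$. Indeed, for complex $a$ near $a_0>0$, the entries of $M_a$ are dominated by a constant times those of $M_{a_0}$. So (4) is holomorphic in $a$, $\lambda$ and $\operatorname{Re}x>0$, and (5) and (10) hold uniformly.

By Theorems PP and 1, for $0<a<a_*$ the function $J_a$ has exactly one zero $s(a)$ in $(0,\frac12)$, and $s(a)\to\frac12$ as $a\uparrow a_*$. So $J_{a_*}(\frac12)=0$. These zeros are simple, by (13) and Theorem 1(ii). The implicit function theorem shows that $s$ is analytic on $(0,a_*]$.

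The eigenvector for $\lambda(a)=\|M_a\|$ has entries of one strict sign, because $M_a$ has positive entries. First-order perturbation theory gives, with $F=F_{\lambda(a)}$,
$$-\lambda'(a)\|F\|^2=\sum_{m,n}\frac{F(x_m)F(x_n)}{mn(x_m+x_n)^2}\ge\frac{F(x_1)^2}{a^2}.$$
By (13), this says
$$s'(a)\,\frac{J_a'(s)J_a(1-s)}{\cos\pi s}\ge\frac{F(x_1)^2}{a^2}>0,\qquad s=s(a).$$
The fraction on the left is positive. It stays bounded as $a\uparrow a_*$, because $J_a(1-s)=J_a(1-s)-J_a(s)=O(1-2s)$. The right side tends to $f_1^2/a_*^2>0$. Hence $s'>0$ on $(0,a_*]$. The asymptotics of $\lambda(a)$ follow by Taylor expansion.

### The numerical bounds

If $\varphi$ is completely monotone, so is $u\mapsto\varphi(\log u+b)/u$. The Euler–Maclaurin remainder then lies between zero and the first omitted term. For $\varphi$ integrable at infinity, this gives
$$\sum_{n\ge N}\frac{\varphi(x_n)}n=\int_{x_N}^\infty\varphi+\Big[\frac{\varphi}{2N}+\frac{\varphi-\varphi'}{12N^2}-\vartheta\,\frac{6\varphi-11\varphi'+6\varphi''-\varphi'''}{720N^4}\Big](x_N)\tag{14}$$
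with $0\le\vartheta\le1$.

Let $a\in\{0.527,0.529\}$ and $X=x_2>0.956$. Put
$$D(x)=\frac\pi{\sqrt x}-\sum_{n\ge2}\frac1{n\sqrt{x_n}(x+x_n)},$$
$$D_0(x)=\frac2{\sqrt x}\arctan\sqrt{\frac Xx}-\frac{\alpha_1}{x+X}-\frac{\alpha_2}{(x+X)^2},\qquad \alpha_1=\frac{13+1/(2X)}{48\sqrt X},\quad\alpha_2=\frac1{48\sqrt X}.$$
Apply (14) with $N=2$ and $\varphi(y)=y^{-1/2}(x+y)^{-1}$. For $x\ge X$ and $j\le3$ we have $|\varphi^{(j)}(X)|\le j!X^{-j}\varphi(X)$. Hence
$$D_0(x)\le D(x)\le D_1(x):=D_0(x)+\frac{0.0034}{x+X},\qquad x\ge X.$$
The first term of $D_0$ equals $\int_0^Xy^{-1/2}(x+y)^{-1}dy$. Expanding it gives $D_0(x)=\sum_{j\ge0}d_j(x+X)^{-j-1}$, where
$$d_0=2\sqrt X-\alpha_1,\qquad d_1=\tfrac43X^{3/2}-\alpha_2,\qquad d_j=\mathrm B(\tfrac12,j+1)X^{j+1/2}\quad(j\ge2).$$
All $d_j$ are positive, and $d_{j+1}\ge\frac45Xd_j$ for $j\ge1$.

**Lower bound.** Let $a=0.527$, and put
$$S=\sum_{n\ge2}\frac1{n\sqrt{x_n}(x_n+b)},\qquad Q=\sum_{n\ge2}\frac{D(x_n)}{n\sqrt{x_n}}.$$
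In Lemma 8 take $G_1=S/(\pi-1/a)$ and $G_n=x_n^{-1/2}$ for $n\ge2$. The series there converges absolutely to $S^2/(\pi-1/a)-Q$.

The term $n=2$ of $S$, together with (14) for $N=3$, gives
$$S\ge0.41896+1.61443+0.08784+0.00967-0.00028>2.1306.$$
The function $\varphi=x^{-1/2}D_1$ is completely monotone. With Catalan's constant $\mathsf G=0.915965\ldots$,
$$\int_X^\infty\varphi=4\mathsf G-\frac{\pi(\alpha_1-0.0034)}{2\sqrt X}-\frac{(\pi-2)\alpha_2}{4X^{3/2}}<3.2003.$$
Also $\varphi(X)<1.484$ and $-\varphi'(X)<2.095$. So (14) with $N=2$ gives $Q<3.646$.

Thus $S^2/Q>1.245$, whereas $\pi-1/a<1.2441$. Lemma 8 gives $a_*>0.527$.

**Upper bound.** Let $a=0.529$. Apply Schur's inequality with weights $x_n^{-1/2}$ to the block $n\ge2$. For real $G$ this gives
$$\langle(\pi-A_b)G,G\rangle\ge\Big(\pi-\frac1a\Big)G_1^2+\sum_{n\ge2}\frac1n\Big(\sqrt{x_n}D(x_n)G_n^2-\frac{2G_1G_n}{x_n+b}\Big).$$
Minimising over each $G_n$, $n\ge2$, we see that the right side is at least $(\pi-1/a-\Sigma)G_1^2$, where
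$$\Sigma=\sum_{n\ge2}\frac1{n\sqrt{x_n}(x_n+b)^2D(x_n)}.$$
We have $D_0(X)>1.449$, so the term $n=2$ is less than $0.2361$.

Next, $d_0>1.6693$ and $d_1>1.2282$, so $d_j\ge1.6693\cdot0.7357^j$ for all $j$. Therefore
$$D(x)\ge\frac{1.6693}{x+b-0.0425},\qquad x\ge X.$$
Let $U_j=\sum_{n\ge3}n^{-1}x_n^{-1/2}(x_n+b)^{-j}$. By (14) with $N=3$,
$$U_1\le1.61358+0.08771+0.00966<1.711,$$
$$U_2\ge0.3382+0.0538+0.0077-0.0004>0.399.$$
Consequently
$$\Sigma<0.2361+\frac{1.711-0.0425\cdot0.399}{1.6693}<1.251,$$
whereas $\pi-1/a>1.2512$. So $\|M_a\|\le\pi$, and $a_*\le0.529$. ∎

## 5. Proof of Theorem 3

### Part (i)

Put $\eta(y)=|r(y)|y^{-2}\in L^1(1,\infty)$. Since $r(x)+x$ is non-decreasing, an inequality $|r(x)|\ge\delta x$ with $\delta<1$ forces $|r|\ge\delta x/2$ on an adjacent interval of length $\delta x/2$. Hence $r(x)=o(x)$, and Section 2 applies.

Let $s=\frac12+ik$, with $k$ in a compact subset of $(0,\infty)$. All constants below are uniform in $k$. Put $F=F_{\lambda_s}$ and $\phi(x)=\sqrt x\,(|F(x)|+x|F'(x)|)$. By (5), $\phi(x)\le Cx$ for $x\ge1$.

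For $T\ge1$ define
$$E_T(z)=-\frac1z+\int_{[0,1]}y^{z-1}F\,d\mu-\int_0^1y^{z-1}(F-1)\,dy-r(1)F(1)-\int_1^Tr\,(y^{z-1}F)'\,dy.$$
This function is analytic in $\operatorname{Re}z>-1$ apart from the pole at $0$. Integration by parts gives, on $\operatorname{Re}z=-\frac34$,
$$E(z)=E_T(z)-\int_T^\infty r\,(y^{z-1}F)'\,dy.$$
For every $z$ we have $|r\,(y^{z-1}F)'|\le(2+|z|)\,y^{\operatorname{Re}z-1/2}\phi\eta$.

In (9), move only the $E_T$ part to $\operatorname{Re}z=2$. Do the same in the formula obtained by differentiating (9) in $x$. Then set $T=x$. With $c_T=-\pi^{-1}\tan(\pi s)E_T(s)$, we obtain for $x\ge1$
$$\sqrt x\,F(x)=2\operatorname{Re}(c_xx^{-ik})+O(\mathcal R(x)),\qquad\phi(x)\le C\big(|c_x|+\mathcal R(x)\big),\tag{15}$$
where
$$\mathcal R(x)=x^{-3/2}+\int_1^\infty\min\{(y/x)^{3/2},(x/y)^{5/4}\}\,\phi\eta\,dy.$$
Also $|c_{x'}-c_x|\le C\int_x^{x'}\phi\eta\,dy$ for $x\le x'$. It follows that
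$$\phi(x)\le C+C\int_1^\infty\min(1,x/y)\,\phi\eta\,dy.$$

Let $v(x)=\min(1,L/x)$ and $N_L=\sup_{x\ge1}v\phi<\infty$. Since $v(x)\min(1,x/y)\le v(y)$, we have $N_L\le C+C\int_1^\infty v\phi\eta$. Split this integral at a point $T_0$ with $C\int_{T_0}^\infty\eta\le\frac12$. This gives $N_L\le C'+N_L/2$, with $C'$ independent of $L$. Letting $L\to\infty$ shows that $\phi$ is bounded.

Consequently $\mathcal R(x)\to0$ and $c_x\to\hat c(k)$, both locally uniformly in $k$, and $\hat c$ is continuous. So (8) holds. By Lemma 5, it remains to prove that $\hat c(k)\neq0$.

Suppose $\hat c(k)=0$. Then $|c_x|\le C\int_x^\infty\phi\eta$, and (15) gives
$$\phi(x)\le Cx^{-3/2}+C\int_1^\infty\min(1,y/x)^{3/2}\phi\eta\,dy.$$
The same argument with $v(x)=\min(x,L)^{3/2}$ yields $F(x)=O(x^{-2})$. So (7) holds. Multiplying it by $x$ and letting $x\to\infty$ gives $\int F\,d\mu=0$. By (7) and symmetry,
$$2\lambda\int xF^2\,d\mu=\iint\frac{x+y}{x+y}F(x)F(y)\,d\mu(x)\,d\mu(y)=0.$$
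Thus $F=0$ $\mu$-almost everywhere, contradicting (7) at $x=0$. ∎

### Part (ii)

We use Mehler's formula for the Legendre function $P=P_{-1/2+ik}$ (see [10]):
$$\int_1^\infty\frac{P(y)}{x+y}\,dy=\lambda P(x),\qquad\lambda=\frac\pi{\cosh\pi k}.$$
Put $p(u)=e^{u/2}P(e^u)$ and $\kappa(u)=1/(2\cosh(u/2))$. The formula becomes $\int_0^\infty\kappa(u-v)p(v)\,dv=\lambda p(u)$ for $u\ge0$.

We have $p(0)=1$, and the zeros of $p$ are simple. By the standard expansion of $P$ at infinity, there are $B\ne0$ and $\theta$ such that $p(u)-B\cos(ku+\theta)$ tends to zero together with its derivative. Hence $p$ is bounded and
$$|\{u\in[j,j+1]:|p(u)|\le t\}|\le Ct\qquad(j\ge0,\ t>0).\tag{16}$$

For $L\ge1$ put
$$\chi(u)=\frac1{u+L^2},\qquad\Omega=\{u\ge0:|p|>L\chi\},\qquad f=\lambda^{-1}\kappa*(\mathbf 1_\Omega\chi p).$$
We have $\chi(v)\le\chi(u)(1+|u-v|)$ and $|\chi(v)-\chi(u)|\le\chi(u)^2(1+|u-v|)^2$. By (16), the integral of $\chi|p|$ over $[j,j+1]\setminus\Omega$ is at most $CL^2\chi(j)^3\le C\chi(j)^2$. Since $\kappa$ decays exponentially,
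$$|f-\chi p|\le C_0\chi^2\quad\text{on }[0,\infty),$$
with $C_0$ independent of $L$.

Fix $L\ge\max(1,2C_0)$. Let $m=\chi p/f$ on $\Omega$ and $m=0$ elsewhere. Then $0\le m\le2$ and $|m-1|\le C\min(1,\chi/|p|)$. By (16), $\int_j^{j+1}|m-1|\,du=O(\log j/j)$.

So the measure $d\mu=m(\log x)\,dx$ on $[1,\infty)$ has $r(x)=O(x\log\log x/\log x)$. The function $x^{-1/2}f(\log x)$ is a non-zero element of $L^2(\mu)$, since $f=O(\chi)$ and $f\neq0$ on $\Omega$. It is an eigenfunction with eigenvalue $\lambda$, because $\kappa*(mf)=\lambda f$. ∎

## 6. Proof of Proposition 4

We first show that a polynomial $P$ with $P(x_{n-d},\dots,x_{n+d})=0$ for all large $n$ is zero. For large $z$, write
$$P\big((\log(z+j)+a/2)_{|j|\le d}\big)=\sum_i g_i(1/z)(\log z)^i,$$
a finite sum with each $g_i$ analytic at $0$. Comparing orders of growth along the integers shows that all $g_i$ vanish. Analytic continuation around the points $z=-j$ then shows that $P$ vanishes on a translate of $(2\pi i\mathbb Z)^{2d+1}$. So $P=0$.

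Let $B_{lm}=0$ for $|l-m|>d$, and suppose $BM_a=M_aB$. Put
$$R_m(\xi)=\sum_l\sqrt{m/l}\;\frac{B_{lm}}{\xi+x_l},\qquad R(\xi)=(R_m(\xi))_m,\qquad e_\xi=\big((\xi+x_m)^{-1}\big)_m.$$
For large $n$, row $n$ of the commutation relation says that $R(x_n)$ lies in the span of $e_{x_{n-d}},\dots,e_{x_{n+d}}$.

The vectors $e_\xi$, $\xi>0$, are linearly independent. So this condition is the vanishing of all minors of order $2d+2$ of these vectors together with $R(x_n)$. Each minor is a rational function of $x_{n-d},\dots,x_{n+d}$, so by the first paragraph it vanishes identically. Thus $R(\xi_0)\in\operatorname{span}\{e_{\xi_j}:|j|\le d\}$ for all distinct positive $\xi_j$.

Varying the $\xi_j$ with $j\ne0$ gives $R(\xi)=\tau(\xi)e_\xi$ for a scalar $\tau(\xi)$. For every $m$, the rational function $\tau(\xi)=(\xi+x_m)R_m(\xi)$ is bounded at infinity and has poles only among the points $-x_l$ with $|l-m|\le d$. Taking two distant values of $m$ shows that $\tau$ has no poles. So $\tau$ is constant, and $B$ is $\tau$ times the identity. ∎

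## References

1. O. F. Brevig, K.-M. Perfekt, K. Seip, A. G. Siskakis, D. Vukotić, *The multiplicative Hilbert matrix*, Adv. Math. 302 (2016), 410–432.
2. K.-M. Perfekt, A. Pushnitski, *On the spectrum of the multiplicative Hilbert matrix*, Ark. Mat. 56 (2018), 163–183.
3. S. Chavan, C. K. Sahu, K. B. Sinha, *Helson matrices induced by measures*, arXiv:2407.04124.
4. T. Ma, Y. Lu, C. Zu, *On the spectra of multiplicative Hilbert operator on Bergman spaces of Dirichlet series*, arXiv:2608.22882.
5. A. Pushnitski, S. Treil, *Inverse spectral problems for positive Hankel operators*, arXiv:2503.22189.
6. A. Pushnitski, *Eigenfunctions of positive integral Hankel operators*, arXiv:2606.08264.
7. J. S. Howland, *Spectral theory of operators of Hankel type, II*, Indiana Univ. Math. J. 41 (1992), 427–434.
8. A. Pushnitski, D. Yafaev, *Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols*, J. Operator Theory 74 (2015), 417–455.
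9. T. Kalvoda, P. Šťovíček, *A family of explicitly diagonalizable weighted Hankel matrices generalizing the Hilbert matrix*, arXiv:1506.01064.
10. D. R. Yafaev, *A commutator method for the diagonalization of Hankel operators*, Funct. Anal. Appl. 44 (2010), 295–306.
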